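\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\Ff}{F_{\!f}}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title[Elementary proof of vanishing theorems]
{An elementary proof of vanishing theorems for the first Milnor fiber
cohomology of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
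\begin{abstract}
We give a short proof of M.~Saito's connectedness criteria for the vanishing
of a monodromy eigenspace in the first Milnor fiber cohomology of a hyperplane
arrangement, and remove one of their hypotheses. As in recent work of Xie, Yu
and Zheng, eigenvalues of order at least six are treated separately from those
of prime power order. In both cases we argue with fixed points of an action of
the fundamental group on an affine line. The main step embeds an open part of
the complement of a line arrangement in $\C^3$ so that the cohomology class is
trivial outside a ball, and then cuts by a plane missing this ball. Hodge
theory, the Bogomolov--Miyaoka--Yau inequality and the Aomoto complex are not
needed.
\end{abstract}
\maketitle
\ms\centerline{\bf Introduction}
\bsn
Consider distinct hyperplanes $X_1,\dots,X_d$ in $\PP^{n-1}$, where $n\ge3$.
Let $X$ be their union, $f$ a reduced equation of $X$, and
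$\Ff=f^{-1}(1)\subset\C^n$ the Milnor fiber. We fix a root of unity $\la$ of
order $m\ge2$, and write $H^1(\Ff,\C)_\la$ for the $\la$-eigenspace of the
monodromy.
\sk
For $P\in X$, put $I_P:=\{i\mid P\in X_i\}$ and $q_P:=|I_P|$. Let
$X^{\lan3\ran}$ be the union of those intersections $X_i\cap X_j\cap X_k$
which have codimension $3$. Following Saito \cite{Sa}, set
$$X^{[(m)]}:=\{P\in X\mid q_P\in m\Z\},\qquad
X'_{\lan m\ran}:=X\setminus(X^{[(m)]}\cup X^{\lan3\ran}\cup X_d).$$
For $i<d$, the set $X_i\cap X'_{\lan m\ran}$ is nonempty and connected. Hence
the connected components of $X'_{\lan m\ran}$ determine a partition
$$\{1,\dots,d-1\}=I^{(1)}\sqcup\dots\sqcup I^{(r)}.$$
Our purpose is to give a simple proof of the next two statements.
\msn
{\bf Theorem~1.} {\it Each of the following conditions implies
$H^1(\Ff,\C)_\la=0$.
\sk\noindent
{\rm(a)} $X'_{\lan m\ran}$ is connected.
\sk\noindent
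{\rm(b)} $X$ is essential $($that is, $\bigcap_iX_i=\emptyset)$, $r\ge2$, each
of $I^{(2)},\dots,I^{(r)}$ has a single element, and the corresponding $r-1$
hyperplanes intersect in codimension at most $2$.}
\msn
{\bf Theorem~2.} {\it The eigenspace $H^1(\Ff,\C)_\la$ is zero if, for each
$k\in[2,r]$, some point $Q_k\in X^{[(m)]}\setminus(X^{\lan3\ran}\cup X_d)$
satisfies}
$$I_{Q_k}\subset I^{(1)}\cup I^{(k)},\qquad
\gcd\bigl(|I_{Q_k}\cap I^{(k)}|,\,m\bigr)=1.$$
\sk
These are Theorems~1 and 2 of \cite{Sa}, except that Theorem~2 is stated there
under the further assumption that $|I_{Q_k}\cap I^{(k)}|\le4$ when $m$ is not
prime. The approach of that paper goes through weight filtrations, vanishing
cycles and the monodromy of a generic projection. None of its results is used
here.
\sk
The closest earlier work is that of Xie, Yu and Zheng \cite{XYZ}, who prove the
conjecture of Salvetti and Serventi \cite{SS} on arrangements with a connected
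graph of double points. They do not state Theorems~1 and 2, but their argument
can be adapted to give them. It concerns line arrangements and has three parts.
\sk\noindent
(A) The eigenspace vanishes if $\sum_{m\mid q_P}q_P^2<d^2$. For this they
construct an equivariant resolution of a compactification of $\Ff$, and apply
the Hodge decomposition and the Hodge index theorem to it.
\sk\noindent
(B) This inequality holds for $m\ge6$ unless the lines are concurrent. They
deduce this from Hirzebruch's inequality, which rests on the
Bogomolov--Miyaoka--Yau inequality.
\sk\noindent
(C) Every $m\in[2,5]$ is a prime power. Here they use the bound of Papadima and
Suciu \cite{PS} by the Aomoto complex over a finite field, as Bailet \cite{Ba}
had done (see \cite{CO} for $m$ prime).
\sk
We keep this division, and prove each part directly. A nonzero class is viewed
as an action of the fundamental group on an affine line without a fixed point,
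a classical device which goes back to Burde and de~Rham in knot theory. Part
(C) is then obtained by reducing the fixed points of the meridians modulo a
prime, see (1.3). The main simplification is in part (A), which becomes a count
of polynomials followed by one plane section, see (1.4). The underlying idea,
that a neighborhood of a curve of positive self-intersection controls the
fundamental group, is due to Nori \cite{No}; see also \cite[4.1]{Li} for a
related vanishing theorem. For part (B) we use the trace argument of de~Borbon
and Panov \cite{BP}, which is written out in (2.1) in the case we need. Apart
from standard facts on coverings and blow-ups of points, the only theorem
quoted is the surjectivity on fundamental groups for a general hyperplane
section. The same theorem gives the reduction to line arrangements.
\sk
Section~1 derives two consequences from the existence of an action without a
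fixed point. Section~2 contains the inequality (B) and the proofs of the two
theorems.
\bs\bs
\vbox{\centerline{\bf 1. Affine actions and line arrangements}
\bsn
This section translates the problem into one about fixed points, and carries
out parts (C) and (A).}
\msn
{\bf 1.1.~Cohomology classes as affine actions.} We use the following form of
Zariski's hyperplane section theorem, see \cite[Theorem~1.1]{FL}.
\msn
(Z) {\it Let $V\subset\PP^N$ be a smooth connected locally closed subvariety of
dimension at least $2$. For all $H$ in a nonempty Zariski-open set of
hyperplanes, $V\cap H$ is connected and $\pi_1(V\cap H)\to\pi_1(V)$ is
surjective.}
\ms
Put $U:=\PP^{n-1}\setminus X$ and $G:=\pi_1(U)$. A {\it meridian} of $X_i$ is
the class of a small positive loop around $X_i$ at a smooth point of $X$,
joined to the base point by any path. Two meridians of $X_i$ are conjugate.
Cutting down to a line by (Z), we see that $G$ is generated by suitable
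meridians $\ga_1,\dots,\ga_d$ of $X_1,\dots,X_d$.
\sk
The map $\Ff\to U$ is a cyclic covering of degree $d$, whose group is generated
by the monodromy. So $H^1(\Ff,\C)_\la=0$ unless $m\mid d$, and in that case
$$H^1(\Ff,\C)_\la\cong H^1(G,\C_\chi),\leqno(1.1.1)$$
where the character $\chi$ takes the value $\la$ on all meridians, see for
instance \cite{CS}. (The sign convention is immaterial, since complex
conjugation exchanges $\la$ and $\la^{-1}$.) As $G$ is finitely generated,
$H^1(G,\C_\chi)=H^1(G,K_\chi)\otimes_K\C$ with $K:=\Q(\la)$.
\sk
A map $u:G\to K$ is a cocycle if and only if
$$\ga(t):=\chi(\ga)\,t+u(\ga)\qquad(\ga\in G,\ t\in K)$$
defines an action of $G$ on $K$. We call this a {\it $\la$-action}. The cocycle
is a coboundary if and only if $G$ has a fixed point. Thus
$$H^1(\Ff,\C)_\la\ne0\ \Longrightarrow\
\hbox{there is a $\la$-action without a fixed point.}\leqno(1.1.2)$$
In a $\la$-action, an element $\ga$ with $\chi(\ga)\ne1$ fixes exactly one
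point, called its {\it center}. By uniqueness,
$$\hbox{every element commuting with $\ga$ fixes the center of $\ga$.}
\leqno(1.1.3)$$
A meridian with center $c$ acts by $t\mapsto\la t+(1-\la)c$.
\msn
{\bf 1.2.~Local fundamental groups.} For the rest of this section we take
$n=3$, and write $L$, $L_i$ in place of $X$, $X_i$.
\msn
{\bf Lemma~1.2.} {\it Let $B$ be a small ball around $P\in L$, and $q:=q_P$.
There are meridians $\de_1,\dots,\de_q\in\pi_1(B\cap U)$, one for each line
through $P$, whose product $z_P:=\de_1\cdots\de_q$ is central in
$\pi_1(B\cap U)$.}
\msn
{\it Proof.} This is well known. We may replace $B\cap U$ by the complement of
$q$ lines $y=a_ix$ in $\C^2$. For $R\gg0$, the loop $(1,Re^{i\theta})$ is a
product of $q$ meridians in the line $x=1$. It is freely homotopic to
$(0,Re^{i\theta})$, which is an orbit of the scalar action of the circle. The
class of an orbit of a circle action is central.\qed
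\msn
{\bf 1.3.~Reduction of the centers modulo $p$.} Two meridians of the same line
need not have the same center. For $m$ a power of $p$, the difference
disappears modulo a prime above $p$.
\msn
{\bf Proposition~1.3.} {\it Suppose that $m$ is a power of a prime $p$, and
that there is a $\la$-action without a fixed point. Then there are elements
$\be_1,\dots,\be_d$ of a field of characteristic $p$, not all equal, such that
for every $P\in L$}
$$\be_i=\be_j\ \ (i,j\in I_P)\ \ \hbox{\it if}\ \ m\nmid q_P,\qquad
\sum_{i\in I_P}\be_i=0\ \ \hbox{\it if}\ \ m\mid q_P.\leqno(1.3.1)$$
{\it Proof.} Let $\Oc\subset K$ be the valuation ring of a prime above $p$.
The image of $\la$ in the residue field is $1$, because
$(\la-1)^m=\la^m-1=0$ there. The centers $c_i$ of the generators $\ga_i$ are
not all equal. Choose $j$ so that $c_j-c_1$ has the least valuation, and take
$(t-c_1)/(c_j-c_1)$ as the new coordinate on $K$. Then all the $c_i$ lie in
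$\Oc$, with $c_1=0$ and $c_j=1$. Let $\be_i$ be the residue class of $c_i$.
\sk
We have $\ga_i^{\pm1}(t)=t+(\la^{\pm1}-1)(t-c_i)$. Hence $G$ preserves $\Oc$
and acts trivially on the residue field. Any meridian $\ga\ga_i\ga^{-1}$ of
$L_i$ therefore has its center $\ga(c_i)$ in $\Oc$, with residue class $\be_i$.
\sk
Let $e_1,\dots,e_q$ be the centers of the meridians in Lemma~1.2. Then
$$z_P(t)=\la^qt+(1-\la)\sum_{a=1}^q\la^{a-1}e_a,$$
and $z_P$ fixes every $e_a$ by (1.1.3). If $m\nmid q$, it has only one fixed
point, so the $e_a$ coincide. If $m\mid q$, it is a translation with a fixed
point, so $\sum_a\la^{a-1}e_a=0$. Taking residue classes gives (1.3.1).\qed
\msn
{\bf 1.4.~Plane sections near infinity.} In view of (1.1.1), the next statement
is \cite[Theorem~4.1]{XYZ}. We prove it by a different method.
\msn
{\bf Proposition~1.4.} {\it If $\,\sum_{P\in L^{[(m)]}}q_P^2<d^2$, then every
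$\la$-action has a fixed point.}
\msn
{\it Proof.} The action defines a covering space $E\to U$ with discrete fiber
$K$. Its sections over a connected submanifold of $U$ correspond to the fixed
points of the fundamental group of that submanifold. Let $\Yt$ be the blow-up
of $\PP^2$ at the finite set $L^{[(m)]}$, and $\Lt$ the proper transform of
$L$. We regard $U$ as an open subset of $\Yt$.
\sk
{\it Step~1. There is an open neighborhood $W$ of $\Lt$ in $\Yt$ such that $E$
has a section over $W\cap U$.}
\sk
Call an open set $B\subset\Yt$ {\it good\/} if $E$ has exactly one section over
$B\cap U$. By (1.1.3), this holds if $B\cap U$ is connected and its fundamental
group has a central element $z$ with $\chi(z)\ne1$. Every $y\in\Lt$ has
arbitrarily small good neighborhoods. Indeed, if $y$ lies on an exceptional
curve, we take for $B\cap U$ a product of two punctured discs, and for $z$ the
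meridian of the line through $y$. Otherwise $y$ is a point of $L$ with
$m\nmid q_y$, and we take $z=z_y$ from Lemma~1.2.
\sk
Cover $\Lt$ by finitely many open sets $B'_a$ whose closures lie in good sets
$B_a$, and let $s_a$ be the section over $B_a\cap U$. Let $D_{ab}$ be the set
of points of $B'_a\cap B'_b\cap U$ where $s_a\ne s_b$. Its closure misses
$\Lt$, since each point of $\Lt\cap B_a\cap B_b$ has a good neighborhood inside
$B_a\cap B_b$. So the $s_a$ glue over $W\cap U$, where
$W:=\bigcup_aB'_a\setminus\bigcup_{a,b}\overline{D_{ab}}$.
\sk
{\it Step~2. There is a smooth connected curve $C\subset W\cap U$ such that
$\pi_1(C)\to G$ is surjective.}
\sk
By the hypothesis, we have for large $k$
$$\binom{kd+1}{2}>\sum_{P\in L^{[(m)]}}\binom{kq_P+1}{2}.$$
Hence there is a form $g\ne0$ of degree $kd-1$ vanishing to order at least
$kq_P$ at every $P\in L^{[(m)]}$. Define
$$\Phi:U\to\C^3,\qquad\Phi([x]):=\frac{g(x)}{f(x)^k}\,x.\leqno(1.4.1)$$
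The right-hand side is homogeneous of degree $0$, so the coordinates of $\Phi$
are rational functions on $\Yt$. They have no poles along the exceptional
curves, because $f^k$ has order exactly $kq_P$ at $P$. They are thus regular on
$\Yt\setminus\Lt$, and bounded on the compact set $\Yt\setminus W$. In other
words, $\Phi(U\setminus W)$ lies in a closed ball of $\C^3$.
\sk
Over $V:=U\setminus\{g=0\}$, the map $\Phi$ is a section of
$\C^3\setminus\{0\}\to\PP^2$. It therefore embeds $V$ as a locally closed
surface in $\C^3\subset\PP^3$. The affine planes missing the ball form a
nonempty open set in the classical topology, so one of them, say $H$, satisfies
the conclusion of (Z) for this surface and is transverse to it. Then
$C:=V\cap\Phi^{-1}(H)$ lies in $W$, and $\pi_1(C)\to\pi_1(V)$ is surjective.
The map $\pi_1(V)\to\pi_1(U)$ is also surjective, since $U$ is smooth and
$U\setminus V$ is a proper algebraic subset.
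\sk
The section of Step~1, restricted to $C$, gives a point fixed by $\pi_1(C)$,
and hence by $G$.\qed
\bs\bs
\vbox{\centerline{\bf 2. Proof of Theorems~1 and 2}
\bsn
We first check that Proposition~1.4 disposes of all $m\ge6$, and then apply
Proposition~1.3 to the remaining orders.}
\msn
{\bf 2.1.~Points of multiplicity at least six.} The inequality below occurs in
the proof of \cite[Theorem~4.2]{XYZ}. The second case of our proof is the
argument of \cite[Lemma~3.1]{BP}. The normalization (2.1.1), obtained there
from the Kempf--Ness theorem (see also \cite{Fo}), needs only a short estimate
in our situation.
\msn
{\bf Lemma~2.1.} {\it If $d$ distinct lines in $\PP^2$ have no common point,
then $\sum_{q_P\ge6}q_P^2<d^2$.}
\msn
{\it Proof.} Let $O$ be a point of the largest multiplicity $q$.
\sk
{\it Case $3q\ge d$.} The number $s:=d-q$ of lines missing $O$ satisfies
$1\le s\le2q$. A point $P\ne O$ lies on at least $q_P-1$ of them. Counting
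ordered pairs of these lines, we get
$\sum_{P\ne O}(q_P-1)(q_P-2)\le s(s-1)$. Since $x^2\le2(x-1)(x-2)$ for
$x\ge6$, it follows that
$$\sum_{q_P\ge6}q_P^2\le q^2+2s(s-1)<q^2+2qs+s^2=d^2.$$
\sk
{\it Case $3q<d$.} Write the lines as $\ell_ix=0$, with $\ell_i$ row vectors of
Hermitian norm $1$, and put
$$\Psi(A):=\prod_{i=1}^d\|\ell_iA\|\qquad(A\in{\rm SL}_3(\C)).$$
The $(q+1)$-st smallest of the numbers $|\ell_ix|$ is a positive continuous
function of $x$ on the unit sphere, so it is at least some $\ep>0$. Choose unit
vectors $x,y$ with $Ay=\|A\|x$, where $\|A\|$ is the operator norm. Then
$\|\ell_iA\|\ge|\ell_iAy|\ge\ep\|A\|$ for $d-q$ of the indices. For the other
$q$ indices we use $\|\ell_iA\|\ge\|A\|^{-2}$, which holds because the three
singular values of $A$ have product $1$. Thus
$\Psi(A)\ge\ep^{d-q}\|A\|^{d-3q}$, and $\Psi$ attains a minimum.
\sk
After changing coordinates and rescaling the $\ell_i$ to norm $1$, the minimum
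is at the identity. Put $M_i:=\ell_i^*\ell_i$, an orthogonal projection of rank
one. For a Hermitian matrix $T$ of trace zero, the derivative of
$\log\Psi(e^{tT})$ at $t=0$ is $\tr(T\sum_iM_i)$, and it must vanish. Hence
$\sum_iM_i$ is scalar, that is,
$$\sum_{i=1}^dM_i=\frac d3\,{\rm Id}.\leqno(2.1.1)$$
Set $w_{ij}:=\tr(M_iM_j)=|\ell_i\ell_j^*|^2\ge0$, so that $w_{ii}=1$. The trace
of the square of (2.1.1) gives
$$\sum_{i\ne j}w_{ij}=\frac{d^2}3-d.\leqno(2.1.2)$$
The Hermitian matrix $\sum_{i\in I_P}M_i$ has trace $q_P$, and it has rank at
most $2$ since it kills a vector representing $P$. Its square therefore has
trace at least $q_P^2/2$. For $q_P\ge6$ we get
$$\sum_{i,j\in I_P,\ i\ne j}w_{ij}\ge\frac{q_P^2}2-q_P\ge\frac{q_P^2}3.
\leqno(2.1.3)$$
Two lines meet at only one point. Summing (2.1.3) and comparing with (2.1.2),
we obtain $\sum_{q_P\ge6}q_P^2\le d^2-3d$.\qed
\msn
{\bf 2.2.~Reduction to line arrangements with $m\le5$.} Condition (a) of
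Theorem~1 is the case $r=1$ of Theorem~2. So assume the hypothesis of Theorem~2
or condition (b) of Theorem~1, and suppose for a contradiction that
$H^1(\Ff,\C)_\la\ne0$. Then $m\mid d$. Let $L$ be the intersection of $X$ with
a general plane. By (1.1.2) and repeated use of (Z), the group
$\pi_1(\PP^2\setminus L)$ has a $\la$-action without a fixed point.
\sk
A point of $X_i\cap X_j\setminus X^{\lan3\ran}$ lies on exactly those
hyperplanes which contain $X_i\cap X_j$. Our plane misses $X^{\lan3\ran}$ and
meets every $X_i\cap X_j$. So the same sets $I_P$ occur for $P\in L$ and for
$P\in X\setminus X^{\lan3\ran}$. It follows that $L$ has the same partition
$(I^{(j)})$ as $X$, and inherits the hypothesis of Theorem~2. If (b) holds for
$X$, then the lines of $L$ are not concurrent, while those indexed by
$I^{(2)},\dots,I^{(r)}$ have a common point.
\sk
Suppose $m\ge6$. By Proposition~1.4 and Lemma~2.1, the lines of $L$ must be
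concurrent. This is excluded under (b). It is also excluded in Theorem~2: the
only singular point would lie on $L_d$, so that $r=d-1\ge2$ and $Q_2$ could not
exist.
\sk
Hence $m\in\{2,3,4,5\}$ is a power of a prime $p$, and Proposition~1.3 gives
$\be_1,\dots,\be_d$. By the first relation in (1.3.1), the function
$i\mapsto\be_i$ is constant on each $I^{(j)}$, say with value $\be^{(j)}$.
Subtracting a constant from all the $\be_i$ preserves (1.3.1), so we may assume
$\be^{(1)}=0$. Then
$$S:=\{L_i\mid\be_i\ne0\}$$
is nonempty and contains no line indexed by $I^{(1)}$. By (1.3.1),
$$\hbox{no singular point of $L$ lies on exactly one line of $S$.}
\leqno(2.2.1)$$
In particular $|S|\ge2$.
\msn
{\bf 2.3.~Proof of Theorem~2.} The second relation in (1.3.1) at $Q_k$ reads
$$|I_{Q_k}\cap I^{(k)}|\,\be^{(k)}=0.$$
The first factor is prime to $p$, so $\be^{(k)}=0$ for every $k$. Thus
$S\subset\{L_d\}$, which contradicts $|S|\ge2$.\qed
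\msn
{\bf 2.4.~Proof of Theorem~1.} Only (b) remains. There is a point $O$ lying on
all the lines of $S$ other than $L_d$. If all the lines of $S$ had a common
point, then (2.2.1) would force every other line through it, whereas the lines
of $L$ are not concurrent. Hence $L_d\in S$, $O\notin L_d$, and $|S|\ge3$.
\sk
Take $L_i\notin S$. By (2.2.1), the point $P:=L_i\cap L_d$ lies on a second
line $L_a\in S$, which is the line joining $O$ and $P$. Take
$L_b\in S\setminus\{L_a,L_d\}$. Since $L_i$ and $L_b$ differ from $L_a$, we have
$O\notin L_i$ and $P\notin L_b$. So the point $L_i\cap L_b$ is neither $O$ nor
$P$, and $L_b$ is the only line of $S$ through it. This contradicts
(2.2.1).\qed
\msn
{\bf Remark~2.4}\,(i). In \cite[Remark~2.2]{Sa}, Theorem~1 is deduced from
Theorem~2. We have argued separately because the points $Q_k$ obtained in that
way may lie on $X_d$. For example, let $m=2$, $d=6$, let $L_2,\dots,L_5$ pass
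through a point $O$, and let $L_1,L_6$ meet at another point of $L_2$. Then
$r=5$ and (b) holds. The hypothesis of Theorem~2 fails, since $O$ is the only
singular point of $L$ on $L_2\setminus L_6$.
\msn
{\bf Remark~2.4}\,(ii). The assumption $n\ge3$ is tacit in \cite{Sa}. For
$n=2$, the hypothesis of Theorem~2 forces $d\le2$, and the monodromy on
$H^1(\Ff,\C)$ is then trivial. Condition (b) is not sufficient for $n=2$, as
three points in $\PP^1$ show with $m=3$.

\end{document}
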